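\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Log}{\mathrm{Log}}

\begin{document}
\title[Characteristic classes of fields of Cuntz algebras]{The K-theory characteristic classes of continuous fields of Cuntz algebras}
\author{Claude}
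\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the K-theory ring of the classifying space of $\Aut(O_{m+1})$ for every $m$. This determines all K-theory characteristic classes of continuous fields with fiber the Cuntz algebra $O_{m+1}$. At a prime $p$ the ring is torsion free and is generated by the Adams operations on one odd class. If $p^e$ is the largest power of $p$ dividing $m$, the relations say that any $e+1$ Frobenius translates of a generator have product zero. The proof rests on a quotient of the Witt vectors which, for $m=p$, is a form of the Cartier--Witt stack of prismatic cohomology. As applications we describe the values of all these classes on the C*-algebra of a vector bundle, and we give complete invariants, for every $m$ and in every dimension, for fields over finite complexes without $m$-torsion.
\end{abstract}
\maketitle

\section{Introduction}

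Fix $m\geq 2$. For a finite CW complex $X$, let $\OO_{m+1}(X)$ be the set of isomorphism classes of unital separable continuous $C(X)$-algebras whose fibers are isomorphic to the Cuntz algebra $O_{m+1}$. Such fields are locally trivial \cite{D09}, so that
\[
\OO_{m+1}(X)=[X,B],\qquad B=B\Aut(O_{m+1}).
\]
The basic examples are the Cuntz--Pimsner algebras $O_E$ of vector bundles $E$ of rank $m+1$. Answering a question of Cuntz, Dadarlat \cite{D12} proved that $O_E\cong O_{E'}$ exactly when $1-[E]$ and $1-[E']$ generate the same ideal of $K^0(X)$. He then looked for computable invariants and extracted some from the series $\log(1+[\widetilde E]/m)$, where $[\widetilde E]=[E]-m-1$. He showed that they separate the algebras $O_E$ if $H^*(X,\ZZ)$ has no $m$-torsion and $m$ is prime to $\lfloor \dim X/2\rfloor!$.

This leaves open what the characteristic classes of an arbitrary field are, and which relations they satisfy. For vector bundles the corresponding question is answered by computing $K^*(BU(n))$. Much less is known about $B$. It is simply connected, with $\pi_{2k}(B)=\ZZ/m$ for $k\geq 1$ and no odd homotopy \cite{D07}. Izumi and Sogabe \cite{IS} showed that it is not an H-space. Sogabe \cite{S1,S2} attached to each field $A$ a twist $\delta(A)$ of K-theory, in the sense of Dadarlat and Pennig \cite{DP}, and identified $\OO_{m+1}(X)$ with the set of fields with fiber $M_m(O_\infty)$. As far as we know, the K-theory of $B$ has not been computed for any $m\geq2$. We compute it for all $m$.

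Since $B$ is rationally trivial, $\widetilde K^*(B)$ is the product of the groups $\widetilde K^*(B,\ZZ_p)$ over the primes $p$ dividing $m$. Fix such a prime and write
\[
m=p^e m',\qquad p\nmid m'.
\]
Rezk's logarithm \cite{Rezk} turns the twist $\delta(A)$ into a class $\tau(A)\in K^1(X,\ZZ_p)$. For $N\in\ZZ_p$ let $\lambda_N$ be the operation on $K^1$ that deloops the Adams operation $\psi^N$. It depends continuously on $N$, and $\lambda_0=0$ on simply connected spaces. We put $\tau_N=\lambda_N(\tau)$. The classes $\lambda_N$ generate the completed exterior algebra $K^*(SU,\ZZ_p)$; details are in Section~\ref{sec:twist}.

\begin{theorem}\label{thm:main}
The homomorphism
\[
K^*(SU,\ZZ_p)\longrightarrow K^*(B\Aut(O_{m+1}),\ZZ_p),\qquad \lambda_N\mapsto\tau_N,
\]
is surjective. Its kernel is the closed ideal generated by the products
\begin{equation}\label{eq:rel}
\lambda_{np^{k_0}}\lambda_{np^{k_1}}\cdots\lambda_{np^{k_e}},\qquad n\in\ZZ_p^\times,\quad 0\leq k_0<k_1<\dots<k_e.
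\end{equation}
The ring $K^*(B\Aut(O_{m+1}),\ZZ_p)$ is torsion free.
\end{theorem}

Thus one class generates everything. For $O_{p+1}$ the relations are just $\tau_N\tau_{p^kN}=0$. In general the exponent $e$ plays the part that the rank plays for Chern classes, and it gives a multiplicative obstruction to realizing a twist by Cuntz algebras.

\begin{corollary}\label{cor:index}
If a twist of K-theory is the twist of a field with fiber $O_{m+1}$, then any $e+1$ of its classes $\tau_1,\tau_p,\tau_{p^2},\dots$ have product zero. There is a field with fiber $O_{m+1}$ over a finite complex for which $\tau_1\tau_p\cdots\tau_{p^{e-1}}\neq0$ at every prime $p\mid m$. Its twist comes from a field with fiber $O_{n+1}$ only if $m$ divides $n$.
\end{corollary}

The algebras $O_E$ have trivial twist, and they are detected by classes with coefficients in $\QQ_p/\ZZ_p$. The class $\tau$ is the Bockstein of a class $\hat\tau_p\in \widetilde K^0(B,\QQ_p/\ZZ_p)$, and $\hat\tau_p(O_E)$ is the image of
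\[
\Log_p(E)=\Big(1-\frac{\psi^p}{p}\Big)\log\Big(1+\frac{[\widetilde E]}{m}\Big)\in \widetilde K^0(X)\otimes\QQ_p .
\]
This is a refinement of Dadarlat's logarithm. No other class carries more information about $O_E$.

\begin{theorem}\label{thm:OE}
Let $\chi:\OO_{m+1}(X)\to K^0(X,\QQ_p/\ZZ_p)$ be natural in the finite complex $X$ and zero on trivial fields. There is a $\ZZ_p$-valued measure $\mu$ on $\ZZ_p$ such that, for all $X$ and all $E\in\Vect_{m+1}(X)$, the class $\chi(O_E)$ is the image of
\[
\int_{\ZZ_p}\psi^N\Log_p(E)\,d\mu(N).
\]
Every measure occurs for some $\chi$.
\end{theorem}

Let $c(A)\in H^2(X,\ZZ/m)$ be the class given by the first homotopy group of $B$. Then $c(O_E)$ is the reduction of $c_1(E)$. The next statement removes the arithmetic restriction from \cite[Thm.~1.4]{D12}.

\begin{theorem}\label{thm:complete}
Let $X$ be a finite connected CW complex with $\Tor(H^*(X,\ZZ),\ZZ/m)=0$. Two fields $A,A'\in\OO_{m+1}(X)$ are isomorphic if and only if $c(A)=c(A')$ and $\hat\tau_p(A)=\hat\tau_p(A')$ for all primes $p\mid m$.
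\end{theorem}

For example, let $m=2$ and $X=\mathbb{C}\mathrm{P}^2$, with $K^0(X)=\ZZ[x]/(x^3)$. The bundles with $[\widetilde E]=3x$ and $[\widetilde E']=x$ are not separated by the K-theory invariant of \cite[Thm.~1.3]{D12}, whereas $\Log_2(E)-\Log_2(E')=x^2/2$. Some hypothesis on torsion is needed in Theorem~\ref{thm:complete}, and K-theory cannot be replaced by ordinary cohomology; see Remarks~\ref{rem:torsion} and~\ref{rem:spheres}. We do not compute the ordinary cohomology ring of $B$.

Witt vectors enter as follows. The operation $\psi^p$ is a Frobenius lift on $K^0(X,\ZZ_p)$. When $m=p$, the element $[E]-1$ is distinguished in the sense of Bhatt and Scholze \cite{BS}, so Dadarlat's ideal is an ideal of the kind that defines a prism. Such ideals are classified by the Cartier--Witt stack of Drinfeld \cite{Dr} and Bhatt--Lurie \cite{BL}, the quotient of the distinguished Witt vectors by the units. We show that $K^*(B,\FF_p)$ is computed by a continuous product, indexed by $\ZZ_p^\times$, of similar quotients in which $p$ is replaced by $m$. The cohomology of the Cartier--Witt stack, which corresponds to one factor with $e=1$, is accessible from \cite{BL}. We borrow from that work the idea of describing the Frobenius kernel by a single vector field, the Sen operator. The other main inputs are Rezk's logarithm and the results of McClure and Bousfield on power operations.

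Section~\ref{sec:twist} constructs the classes. Section~\ref{sec:witt} expresses the K-theory of $BSU$ in terms of Witt vectors, and Section~\ref{sec:homology} contains the main calculation. The relations are established in Section~\ref{sec:relations}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Theorems~\ref{thm:OE} and~\ref{thm:complete} in Section~\ref{sec:OE}.

\section{The twist of a continuous field}\label{sec:twist}

Let $G=SL_1(KU)$ be the component of $1$ in $\Omega^\infty KU$, with its multiplicative infinite loop structure, and let $Y$ be the component of $m$. Both are homotopy equivalent to $BU$, and $G$ acts on $Y$ by multiplication. We write $\fB=Y_{hG}$ for the homotopy orbit space. It classifies bundles of free $KU$-modules of rank one equipped with a section of virtual rank $m$. In the fibration $G\to Y\to\fB$ the first map is multiplication by $m$ on homotopy groups. Hence $\fB$ has the same homotopy groups as $B$.

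The following is in substance Sogabe's theorem \cite{S2}. We prove it in the form that we need.

\begin{proposition}\label{prop:model}
There is a weak equivalence $\kappa:B\to\fB$. The field $O_E$ corresponds to the composite $X\to Y\to\fB$ whose first map is $[E]-1$.
\end{proposition}

\begin{proof}
K-theory is a functor from separable C*-algebras to $KU$-modules which respects the topology on the sets of morphisms; see \cite{Bunke}. Thus $\Aut(O_{m+1})$ acts on the cofiber sequence
\[
J\to KU\to K(O_{m+1})
\]
defined by the unit, and it acts trivially on the middle term. The module $J$ is free of rank one, and exactly one generator of $\pi_0J$ maps to $m$. Passing to the dual of $J\to KU$ gives the map $\kappa$.

For $O_E$, Pimsner's Toeplitz extension \cite{Pim} identifies $J\to KU$ with multiplication by $1-[E]$ on the trivial bundle of modules, as in the proof of \cite[Thm.~1.1]{D12}. This gives the second assertion.

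Since the homotopy groups of $B$ and $\fB$ are finite of the same order, it is enough to show that $\kappa_*$ is injective. Let $A$ be a field over a sphere $X$ whose image under $\kappa$ is trivial. By the Mayer--Vietoris sequence, $K_*(A)$ is the homotopy of the spectrum of sections of the bundle $K(A_x)$. This bundle is the cofiber of multiplication by $m$ on the trivial bundle $KU$, and $[1_A]$ is the image of $1$. Hence $m[1_A]=0$. By \cite{D09}, a field in $\OO_{m+1}(X)$ with $m[1_A]=0$ is trivial.
\end{proof}

From now on we identify $B$ with $\fB$. The \emph{twist} is the projection $\delta:B\to BG$.

Let $K_p$ be the $p$-completion of $KU$. For a $K(1)$-local $E_\infty$-ring $R$, Rezk \cite{Rezk} constructs a natural map of spectra $\ell:gl_1R\to R$. For $R=K_p$ and a unit $u\in K^0(X,\ZZ_p)$, he proves that
\begin{equation}\label{eq:log}
\ell(u)=\frac1p\log\frac{u^p}{\psi^p(u)}.
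\end{equation}
Delooping $\ell:G\to BU_p^\wedge$ and composing with $\delta$, we obtain
\[
\tau:B\to BG\to SU_p^\wedge .
\]
This is the class $\tau\in K^1(B,\ZZ_p)$. We identify the $p$-adic and mod $p$ K-theory of a space with that of its $p$-completion. The compact group $K^*(B,\ZZ_p)$ is the inverse limit of the corresponding groups of finite subcomplexes. Its elements are therefore the characteristic classes of fields over finite complexes.

We recall the K-theory of $SU$. Let $q$ be the class of the Hopf bundle. Then $K^0(\mathbb{C}\mathrm{P}^\infty,\ZZ_p)=\ZZ_p[[q-1]]$ is the module of measures on $\ZZ_p$, with $q^N$ the point mass at $N$. Dually, $\widetilde K_0(\mathbb{C}\mathrm{P}^\infty,\FF_p)$ is the space $C$ of locally constant functions $\ZZ_p\to\FF_p$ that vanish at $0$. One has
\[
K_0(BU,\FF_p)=\mathrm{Sym}\,C,\qquad K_*(SU,\FF_p)=\Lambda C .
\]
The bar spectral sequence for $SU=B(BU)$ collapses, and its filtration is the filtration of $\Lambda C$ by word length. Let $\lambda_N\in K^1(SU,\ZZ_p)$ be the primitive class whose cohomology suspension is $\psi^N$. For an integer $N>0$ it is the operation $(-1)^{N-1}\lambda^N$ on $\widetilde K^0(SX)$. For $N\in\ZZ_p^\times$ it is the stable Adams operation. We have $\lambda_N\circ\lambda_{N'}=\lambda_{NN'}$.

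We view the elements of $\Lambda^kC$ as the locally constant alternating functions on $\ZZ_p^k$ that vanish when a coordinate is zero. Up to sign, the value at $(N_1,\dots,N_k)$ is the pairing with $\lambda_{N_1}\cdots\lambda_{N_k}$. The \emph{unit part} of $N=np^k$ is $n\in\ZZ_p^\times$. Let $\Lambda_eC\subset\Lambda C$ be the graded subspace of functions that vanish on every tuple in which $e+1$ entries have the same unit part. Let $I_e\subset K^*(SU,\ZZ_p)$ be the closed ideal generated by the products \eqref{eq:rel}.

\begin{lemma}\label{lem:dual}
The module $K^*(SU,\ZZ_p)/I_e$ is torsion free, and its reduction modulo $p$ is the dual of $\Lambda_eC$.
\end{lemma}

\begin{proof}
The Pontryagin dual of $K^*(SU,\ZZ_p)$ is the group of functions as above, but with values in $\QQ_p/\ZZ_p$. The annihilator of $I_e$ consists of those that vanish whenever $e+1$ entries have the same unit part.

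Given such a function, choose a finite partition $S$ of $\ZZ_p^\times$ into clopen sets so that the function is constant on all products of sets $p^ks$, $s\in S$. The vanishing condition then says that it is zero on those products in which some $s$ occurs $e+1$ times. Hence the annihilator is divisible, and its subgroup of elements killed by $p$ is $\Lambda_eC$. The lemma follows by duality.
\end{proof}

\section{Witt vectors and the K-theory of $BSU$}\label{sec:witt}

Let $W$ be the ring scheme of $p$-typical Witt vectors, with coordinates $x_0,x_1,\dots$, Frobenius $F$, Verschiebung $V$ and Teichm\"uller map $[\,\cdot\,]$. For an $\FF_p$-algebra $R$ the map $F$ raises each coordinate to the $p$th power. Moreover
\[
p=V(1),\qquad u\,V(y)=V(F(u)y).
\]
Let $\hW(R)\subset W(R)$ consist of the vectors whose coordinates are nilpotent and almost all zero. It is an ideal of nilpotent elements. See \cite{Haz} for these facts.

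If $R$ is a $p$-torsion free ring with a Frobenius lift $\varphi$, there is a unique ring homomorphism $w:R\to W(R)$, $w(z)=(z_0,z_1,\dots)$, such that
\begin{equation}\label{eq:ghost}
\varphi^k(z)=\sum_{i=0}^kp^iz_i^{p^{k-i}},\qquad k\geq0 .
\end{equation}
We apply this to $R=K^0(BSU^r,\ZZ_p)$ and $\varphi=\psi^p$.

The next lemma is a case of Bousfield's theorem on the K-theory of infinite loop spaces \cite{Bous}. We include a direct proof.

\begin{lemma}\label{lem:BSU}
Let $\xi\in\widetilde K^0(BSU)$ be the universal class and let $R$ be a discrete $\FF_p$-algebra. Evaluation on the Witt vectors $w(\psi^n\xi)$, $n\in\ZZ_p^\times$, is a bijection from the set of continuous homomorphisms $K^0(BSU,\FF_p)\to R$ onto the set of locally constant maps $\ZZ_p^\times\to\hW(R)$. Under this bijection, sums and products of virtual bundles correspond to pointwise sums and products of Witt vectors.
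\end{lemma}

\begin{proof}
Put $c_k(n)=(\psi^n\xi)_k\in K^0(BSU,\ZZ_p)$. This element is continuous in $n$.

We first show that $c_k(n)\to0$ as $k\to\infty$, uniformly in $n$. Choose a cell structure on $BSU$ whose positive dimensional cells have even dimension $\geq4$, and restrict to a skeleton $X$. The group $\widetilde K^0(X,\ZZ_p)$ is a nilpotent ideal. It is filtered with torsion free quotients, on which $\varphi$ acts by $p^j$ with $j\geq2$. Hence $p^{-k}\varphi^k\to0$ on this group. By \eqref{eq:ghost},
\[
c_k(n)=p^{-k}\varphi^k(\psi^n\xi)-\sum_{i=1}^k p^{-i}c_{k-i}(n)^{p^i}.
\]
By nilpotence, only the terms with $i$ below a fixed bound are nonzero. If $c_k(n)\to0$ modulo one step of the filtration, these terms tend to zero modulo the next step. The assertion follows by induction along the filtration.

Next we compute modulo the closure of the square of the augmentation ideal. The ring $K^0(BU,\ZZ_p)$ is the power series ring on the classes $\gamma^i$, $i\geq1$. Identify its module of indecomposables with $\ZZ_p[[q-1]]$ by $\gamma^i\mapsto q(1-q)^{i-1}$. Since $\gamma^i=\sum_N\binom{i-1}{N-1}\lambda^N$, we get $\lambda^N\mapsto(-1)^{N-1}q^N$. Newton's formula then gives $\psi^N\mapsto Nq^N$.

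The ring $K^0(BSU,\ZZ_p)$ is the quotient by $\det-1=\sum_i\gamma^i$, and this element maps to $q^0$. So it is again a power series ring. Its module of indecomposables is the module of measures on $\ZZ_p$ modulo the point mass at $0$, that is,
\[
\prod_{k\geq0}\{\text{measures on }p^k\ZZ_p^\times\}.
\]
In this torsion free module \eqref{eq:ghost} gives $p^kc_k(n)=np^kq^{np^k}$. Hence $c_k(n)=nq^{np^k}$.

Let $Z$ be the product of countably many copies of the module of measures on $\ZZ_p^\times$. We have shown that
\[
(\mu_k)_k\longmapsto\sum_k\int c_k(n)\,d\mu_k(n)
\]
is a continuous map from $Z$ to the augmentation ideal which is bijective onto the indecomposables. Therefore $K^0(BSU,\FF_p)$ is the completed symmetric algebra on $Z/p$. Its continuous homomorphisms to $R$ are the locally constant, compactly supported maps $(n,k)\mapsto c_k(n)$ with nilpotent values. This is the first assertion. The second holds because $w\circ\psi^n$ is a ring homomorphism.
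\end{proof}

\section{The homology of a quotient of the Witt vectors}\label{sec:homology}

In this section we work over $\FF_p$ and allow $m$ to be any positive integer. As before, $p^e$ is the largest power of $p$ dividing $m$. The formal group $\GG=1+\hW$ acts by multiplication on the formal scheme $\YY_m=m+\hW$. We write $\Dist$ for the continuous dual of the ring of functions, and put
\[
H=\Dist(\GG),\qquad M_m=\Dist(\YY_m).
\]
Then $H$ is a commutative Hopf algebra and $M_m$ is an $H$-module. The counit $\varepsilon:M_m\to\FF_p$ is $H$-linear. The Frobenius $F$ preserves $\hW$, $\GG$ and $\YY_m$. We denote the induced maps on distributions by $\sigma$.

The Artin--Hasse pairing identifies the Cartier dual of the additive formal group $\hW$ with $W$, and it exchanges $F$ and $V$; see \cite{Haz}. Consequently
\begin{equation}\label{eq:D}
D=\Dist(\hW)=\FF_p[a_0,a_1,\dots],\qquad \sigma(a_0)=0,\quad\sigma(a_k)=a_{k-1}\ \ (k\geq1).
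\end{equation}
Here $a_0$ is the tangent vector $[\epsilon]$, $\epsilon^2=0$. The algebra $D$ is graded if we give $x_k$ and $a_k$ the weight $p^k$. Translation identifies $H$ and $M_m$ with $D$ as vector spaces, compatibly with $\sigma$.

\begin{lemma}\label{lem:H}
The algebra $H$ is polynomial on $a_0,a_1,\dots$. The map $\sigma$ induces an isomorphism of algebras $H/a_0H\to H$.
\end{lemma}

\begin{proof}
The group law of $\GG$ is $(x,y)\mapsto x+y+xy$. The $k$th coordinate of $x+y$ has weight $p^k$, and that of $xy$ has weight $2p^k$. So the $k$th coordinate of $x+y+xy$ agrees with that of $x+y$ up to terms of higher weight. Hence the increasing weight filtration of $H$ has associated graded algebra $D$. This proves the first assertion. The second follows from \eqref{eq:D}, since $\sigma$ is multiplicative on $H$.
\end{proof}

Let $\fa$ be the module of indecomposables of $H$. It has basis $a_0,a_1,\dots$, and $\Tor^H(\FF_p,\FF_p)=\Lambda\fa$. The map $\sigma$ is surjective on each $\Lambda^i\fa$ and locally nilpotent for $i>0$.

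\begin{lemma}\label{lem:sen}
Suppose that $p\mid m$. Multiplication by $a_0\in H$ on $M_m$ has kernel $M_{m/p}$, and its cokernel is mapped isomorphically onto $M_m$ by $\sigma$. These identifications respect the counits. They are linear over the isomorphism $H/a_0H\cong H$ of Lemma~\ref{lem:H}.
\end{lemma}

\begin{proof}
For $y\in\YY_m$ and $\epsilon^2=0$ we have
\[
(1+[\epsilon])\,y=y+(\epsilon y_0,\epsilon^py_1,\dots)=y+[\epsilon y_0].
\]
So $a_0\in H$ acts on functions by the vector field $y_0\partial$, where $\partial$ is infinitesimal translation by $[\epsilon]$. Write $y=m+x$. Since $p\mid m$, we have $y_0=x_0$. Dually, the action of $a_0$ on $M_m=D$ is the composite of two maps. The first is the transpose of multiplication by $x_0$, and the second is multiplication by $a_0$ in the ring $D$.

The first map is surjective, because $x_0$ is not a zero divisor. Its kernel is the space of distributions on $\{y_0=0\}$. The second map is injective, and by \eqref{eq:D} its cokernel is identified with $D$ by $\sigma$. This determines the kernel and the cokernel of the composite.

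Now $m=V(m/p)$, so that
\[
\{y\in\YY_m:y_0=0\}=m+V\hW=V(\YY_{m/p}).
\]
The statements about linearity follow from $u\,V(y)=V(F(u)y)$ and $F(uy)=F(u)F(y)$.
\end{proof}

\begin{proposition}\label{prop:tor}
Put $T_i(m)=\Tor_i^H(\FF_p,M_m)$. The map $\varepsilon:T_i(m)\to\Lambda^i\fa$ is bijective for $i\leq e$, and $T_i(m)=0$ for $i>e$.
\end{proposition}

\begin{proof}
We use induction on $e$. If $e=0$, then $\YY_m=m\,\GG$. So $M_m$ is free of rank one and the assertion is clear.

Let $e\geq1$ and put $\bar H=H/a_0H$. For an $H$-module $N$, the complex $\bar H\otimes^L_HN$ has homology $N/a_0N$ in degree $0$ and $\ker(a_0|N)$ in degree $1$. Applying $\FF_p\otimes^L_{\bar H}-$ gives a long exact sequence which is natural in $N$. For $N=M_m$, Lemma~\ref{lem:sen} turns it into
\begin{equation}\label{eq:les}
\cdots\to T_{i-1}(m/p)\to T_i(m)\xrightarrow{\ \sigma\ }T_i(m)\to T_{i-2}(m/p)\to\cdots .
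\end{equation}
For $N=\FF_p$ it breaks up into short exact sequences
\begin{equation}\label{eq:ses}
0\to\Lambda^{i-1}\fa\to\Lambda^i\fa\xrightarrow{\ \sigma\ }\Lambda^i\fa\to0,
\end{equation}
because $\sigma$ is surjective. The counit maps \eqref{eq:les} to \eqref{eq:ses}.

The map $\sigma$ on $T_i(m)$ is induced by Frobenius on the bar complex, whose terms are $\Dist(\GG^i\times\YY_m)$. A high power of $\sigma$ sends any given distribution to a multiple of the base point $(1,\dots,1,m)$. The base points span a subcomplex with homology $\FF_p$ in degree zero. Hence $\sigma$ is locally nilpotent on $T_i(m)$ for $i>0$, and on the kernel of $\varepsilon$ in $T_0(m)$.

If $i>e$, then $T_{i-1}(m/p)=0$. So $\sigma$ is injective on $T_i(m)$, and therefore $T_i(m)=0$.

We show next that $\varepsilon$ is injective. Otherwise its kernel contains some $x\neq0$ with $\sigma x=0$. By \eqref{eq:les}, $x$ is the image of some $x'\in T_{i-1}(m/p)$. By \eqref{eq:ses}, $\varepsilon x'=0$. The induction hypothesis gives $x'=0$, a contradiction.

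The connecting maps in \eqref{eq:les} vanish, since they vanish after composition with the injective map $\varepsilon$. Thus $\sigma$ is surjective on $T_i(m)$.

It remains to show that $\varepsilon$ is surjective for $i\leq e$. This is clear for $i=0$. Let $1\leq i\leq e$ and $z\in\Lambda^i\fa$. We argue by induction on the least $k$ with $\sigma^kz=0$, so we may assume that $\sigma z=\varepsilon x$ for some $x\in T_i(m)$. Write $x=\sigma x'$. Then $z-\varepsilon x'$ is killed by $\sigma$, and so it comes from $\Lambda^{i-1}\fa$. Since $i-1\leq e-1$, we have $\Lambda^{i-1}\fa=\varepsilon T_{i-1}(m/p)$. Hence $z$ is in the image of $\varepsilon$.
\end{proof}

\section{The relations}\label{sec:relations}

Proposition~\ref{prop:tor} will give the relations only modulo terms of higher filtration. To obtain them exactly, we factor the classes $\tau_{p^k}$ through a ring spectrum of cohomological dimension at most $e$. We return to the assumption $p\mid m$.

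Let $\mathcal C$ be the $\infty$-category of $p$-complete $E_\infty$-algebras over $K_p$. We use the following facts about power operations; see \cite[Ch.~IX]{BMMS}, \cite{Bous} and \cite{Hop}.
\begin{itemize}
\item[(a)] For $R\in\mathcal C$ there is a natural ring homomorphism $w:\pi_0R\to W(\pi_0R)$, and there is a natural operation $\theta$ on $\pi_{-1}R$. For the cochain algebra $R=K_p^X$, the map $w$ is the one associated with $\psi^p$, and $\theta=\pm\lambda_p$.
\item[(b)] The free object of $\mathcal C$ on a class $x$ of degree zero has no odd homotopy. Its $\pi_0$ is the $p$-completion of the polynomial ring on the coordinates of $w(x)$.
\end{itemize}

\begin{lemma}\label{lem:cd}
Let $N$ be a $W^\times$-equivariant quasi-coherent sheaf on the $\FF_p$-scheme $V^e(W^\times)$. Then $H^i(W^\times,\Gamma(N))=0$ for $i>e$.
\end{lemma}

\begin{proof}
We have $u\,V^e(1)=V^e(F^eu)$, and $F:W^\times\to W^\times$ is faithfully flat. So $V^e(W^\times)$ is the quotient of $W^\times$ by $\ker F^e$. By descent, the groups in question are the cohomology groups of $\ker F^e$ with values in the fiber of $N$ at $V^e(1)$.

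The group $\ker F^e$ has a filtration with $e$ quotients isomorphic to $\ker F$. Since $W^\times=\GG_m\times(1+VW)$, where $\GG_m$ is the multiplicative group, we have
\[
\ker F=\mu_p\times\{1+Va:Fa=0\}.
\]
If $Fa=Fb=0$, then $Va\,Vb=V(p\,ab)=V^2F(ab)=0$. So the second factor is the additive group $\{a\in W:Fa=0\}$. This is the divided power hull of $0$ in the additive line \cite[\S3.4]{BL}. Its representations are the vector spaces with a locally nilpotent endomorphism, so it has cohomological dimension one. The group $\mu_p$ has cohomological dimension zero. The Hochschild--Serre spectral sequence completes the proof.
\end{proof}

\begin{proposition}\label{prop:rel}
The homomorphism $\tau^*:K^*(SU,\ZZ_p)\to K^*(B,\ZZ_p)$ vanishes on $I_e$.
\end{proposition}

\begin{proof}
For $R\in\mathcal C$, the action of $GL_1R$ on $\Omega^\infty R$ defines a simplicial space with terms $\Omega^\infty R\times(GL_1R)^s$. As a functor of $R$ it is corepresented by a cosimplicial object $P^\bullet$ of $\mathcal C$. The algebra $P^s$ is obtained from the free object on $s+1$ classes by inverting the last $s$ of them. By (a) and (b), it has no odd homotopy, and $\pi_0P^s$ is the $p$-completed ring of functions on $W\times(W^\times)^s$. The cosimplicial structure of $\pi_0P^\bullet$ is given by multiplication of Witt vectors. Let $y_0,y_1,\dots$ be the coordinates on the first factor.

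The natural map
\[
(\Omega^\infty R)_{hGL_1R}\to BGL_1R\xrightarrow{\ B\ell\ }\Omega^\infty\Sigma R
\]
defines, by the Yoneda lemma, a class $\tilde\tau\in\pi_{-1}\Tot P^\bullet$. The map from $Y\times G^\bullet$ to the simplicial space for $R=K_p$ is adjoint to a map $P^\bullet\to K_p^{Y\times G^\bullet}$. On totalizations this gives $\Tot P^\bullet\to K_p^{B}$, which sends $\tilde\tau$ to $\tau$.

Let $J=(p,y_0,\dots,y_{e-1})\subset\pi_0P^s$. Let $Q^s$ be the $J$-completion of $P^s[y_e^{-1}]$. It is the initial $J$-complete $P^s$-algebra in which $y_e$ is invertible \cite[\S7.3]{SAG}. Since $V^eW$ is an ideal, multiplication by $W^\times$ preserves $J$. Modulo $J$ it multiplies $y_e$ by a unit. So by the universal property the $Q^s$ form a cosimplicial object under $P^\bullet$.

The ring $K^0(Y\times G^s,\ZZ_p)$ is profinite and local. The image of $(y_0,y_1,\dots)$ in the Witt ring of its residue field is $m=V^e(m')$. Hence $J$ maps into the maximal ideal and $y_e$ maps to a unit. We conclude that our map factors as
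\[
\Tot P^\bullet\to\Tot Q^\bullet\to K_p^B .
\]

The generators of $J$ form a regular sequence. So $Q^s$ has no odd homotopy, and $\pi_0Q^\bullet=\varprojlim_r\pi_0Q^\bullet/J^r$. Here $\pi_0Q^\bullet/J^r$ is the cobar complex of $W^\times$ with coefficients in $\ZZ[y_0,y_1,\dots][y_e^{-1}]/J^r$. Each quotient $J^r/J^{r+1}$ is an equivariant quasi-coherent sheaf on $V^e(W^\times)$.

By Lemma~\ref{lem:cd}, the complexes $\pi_0Q^\bullet/J^r$ have no cohomology above degree $e$, and their transition maps are surjective on $H^e$. The Milnor sequence now gives
\[
H^i(\pi_0Q^\bullet)=0\qquad\text{for }i>e.
\]
Thus the spectral sequence for $\pi_*\Tot Q^\bullet$ converges completely, and every class of filtration at least $e+1$ is zero.

The filtration is multiplicative \cite{BK}. An odd class has filtration at least one, since $Q^0$ has no odd homotopy. Therefore the product of any $e+1$ odd classes in $\pi_*\Tot Q^\bullet$ is zero. We apply this to the classes $\theta^k\tilde\tau$, which map to $\pm\tau_{p^k}$, and obtain
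\[
\tau_{p^{k_0}}\tau_{p^{k_1}}\cdots\tau_{p^{k_e}}=0 .
\]
Applying the stable Adams operation $\psi^n$, $n\in\ZZ_p^\times$, gives the remaining relations.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G'$ and $Y'$ be the $2$-connected covers of $G$ and $Y$. They are the fibers over $1$ and $m$ of the map of ring spaces $\Omega^\infty ku\to\Omega^\infty\tau_{\leq2}ku$, so that $G'$ acts on $Y'$. We may write $G'=1+BSU$ and $Y'=m+BSU$. The space $B'=Y'_{hG'}$ is the $2$-connected cover of $B$.

\begin{lemma}\label{lem:cover}
The map $K_*(B',\FF_p)\to K_*(B,\FF_p)$ is surjective.
\end{lemma}

\begin{proof}
The space $B$ is the homotopy orbit space of an action of $\Pi=K(\ZZ/m,1)$ on $B'$. The Pontryagin ring $K_*(\Pi,\FF_p)$ is even and dual to the Hopf algebra $\FF_p[q]/(q^{p^e}-1)$, where $q$ is group-like. So it is the semisimple algebra of functions on $\ZZ/p^e$. The bar spectral sequence is therefore concentrated in $\Tor_0$.
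\end{proof}

\begin{proposition}\label{prop:inj}
The map $\tau_*:K_*(B',\FF_p)\to K_*(SU,\FF_p)=\Lambda C$ is injective. For the filtration by word length, the associated graded space of its image is $\Lambda_eC$.
\end{proposition}

\begin{proof}
The map $\tau$ is the map of bar constructions
\[
B(*,G',Y')\to B(*,BU_p^\wedge,*)
\]
induced by $\ell$. We compare the two spectral sequences. On $E^2$ the map is the composite
\begin{equation}\label{eq:E2}
\Tor^{\mathbf H}(\FF_p,\mathbf M)\xrightarrow{\ \varepsilon\ }\Tor^{\mathbf H}(\FF_p,\FF_p)\xrightarrow{\ \ell_*\ }\Lambda C,
\end{equation}
where $\mathbf H=K_0(G',\FF_p)$ and $\mathbf M=K_0(Y',\FF_p)$.

By Lemma~\ref{lem:BSU}, $\mathbf H$ and $\mathbf M$ are the spaces of distributions on the locally constant maps from $\ZZ_p^\times$ to $\GG$ and to $\YY_m$, and the action is pointwise. In other words,
\[
\mathbf H=\varinjlim_S H^{\otimes S},\qquad \mathbf M=\varinjlim_S M_m^{\otimes S},
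\]
where $S$ runs over the finite partitions of $\ZZ_p^\times$ into clopen sets. The functor $\Tor$ commutes with these limits. By the K\"unneth formula and Proposition~\ref{prop:tor}, the first map in \eqref{eq:E2} is the inclusion
\begin{equation}\label{eq:incl}
\varinjlim_S\,(\Lambda^{\leq e}\fa)^{\otimes S}\ \subset\ \varinjlim_S\,(\Lambda\fa)^{\otimes S}=\Lambda\, C(\ZZ_p^\times,\fa).
\end{equation}
Here $C(\ZZ_p^\times,\fa)$ is the space of locally constant functions.

The second map in \eqref{eq:E2} is a homomorphism of exterior algebras, so it suffices to compute it on generators. Let $u$ be the universal unit on $G'$. For a unit $v$ with $w(v)=(v_0,v_1,\dots)$ we have $\psi^p(v)=v_0^p+pv_1$. Formula \eqref{eq:log} shows that modulo $p$ the class $\ell(v)$ equals $\ell_0(w(v))$, where
\[
\ell_0=-\frac{v_1}{v_0^p}\quad(p\text{ odd}),\qquad \ell_0=\frac{v_1}{v_0^2}+\frac{v_1^2}{v_0^4}\quad(p=2).
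\]
The function $\ell_0$ on $\GG$ is additive, since $\ell$ is. We have $1+[\epsilon]=(1+\epsilon,-\epsilon,\dots)$, and hence $\langle\ell_0,a_0\rangle=1$. Furthermore
\[
\langle\ell_0^{p^k},a_j\rangle=\langle\ell_0,\sigma^ka_j\rangle,
\]
which is $1$ for $k=j$ and $0$ for $k>j$. Thus $a\mapsto(\langle\ell_0^{p^k},a\rangle)_{k\geq0}$ is an isomorphism from $\fa$ onto the finitely supported sequences in $\FF_p$.

For $n\in\ZZ_p^\times$ we have, modulo $p$,
\[
\psi^{np^k}\ell(u)=\ell(\psi^nu)^{p^k}=\ell_0(w(\psi^nu))^{p^k}.
\]
So $\ell_*$ sends $g\in C(\ZZ_p^\times,\fa)$ to the function $np^k\mapsto\langle\ell_0^{p^k},g(n)\rangle$. This is an isomorphism $C(\ZZ_p^\times,\fa)\to C$, and it preserves the decomposition according to unit parts.

It carries $(\Lambda^{\leq e}\fa)^{\otimes S}$ to the functions which are constant on the products of the sets $p^ks$, $s\in S$, and vanish on those products in which some $s$ occurs $e+1$ times. As in the proof of Lemma~\ref{lem:dual}, the union of these spaces is $\Lambda_eC$. Thus \eqref{eq:E2} is injective with image $\Lambda_eC$.

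The spectral sequence of the target collapses. Hence so does that of the source, and the map on $E^\infty$ is injective with image $\Lambda_eC$. The filtrations are exhaustive and bounded below, so the proposition follows.
\end{proof}

We can now prove Theorem~\ref{thm:main}.

\begin{proof}
The injective map of Proposition~\ref{prop:inj} factors through the surjective map of Lemma~\ref{lem:cover}. So
\[
\tau_*:K_*(B,\FF_p)\to\Lambda C
\]
is injective, and its image has associated graded space $\Lambda_eC$. By Proposition~\ref{prop:rel}, the image is contained in the graded subspace $\Lambda_eC$. Therefore it equals $\Lambda_eC$.

Put $\mathcal R=K^*(SU,\ZZ_p)/I_e$. By Lemma~\ref{lem:dual} and the duality between K-homology and K-theory with coefficients in $\FF_p$, the composite
\[
\mathcal R/p\to K^*(B,\ZZ_p)/p\to K^*(B,\FF_p)
\]
is bijective. The second map is injective, and its cokernel is the subgroup of $K^{*+1}(B,\ZZ_p)$ killed by $p$. Hence $K^*(B,\ZZ_p)$ is torsion free, and the first map is bijective. A continuous map of compact torsion free $\ZZ_p$-modules which is bijective modulo $p$ is an isomorphism.
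\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
The classes $\tau_N$ depend only on the twist, so the first assertion follows from Proposition~\ref{prop:rel}. The space $\Lambda_eC$ contains $\Lambda^eC$, which contains a function that does not vanish at $(1,p,\dots,p^{e-1})$. Thus $\tau_1\tau_p\cdots\tau_{p^{e-1}}\neq0$ on $B$. Choose a finite subcomplex on which this holds for all primes $p\mid m$. If the twist of the universal field over this subcomplex comes from a field with fiber $O_{n+1}$, the first assertion shows that $p^e\mid n$ for each of these primes. Here we use that all $\tau_N$ vanish on such a field when $p\nmid n$.
\end{proof}

\section{K-theory invariants of $O_E$}\label{sec:OE}

We first construct $\hat\tau_p$. Write $G=\Omega^\infty g$ for a connective spectrum $g$. The rationalization $G_\QQ$ is the component of $1$ in $\Omega^\infty(KU\otimes\QQ)$, and $d\mapsto d/m$ is a $G$-equivariant map $Y\to G_\QQ$. Taking homotopy orbits and applying $\ell$, we obtain
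\[
\hat\tau_p:B\to(G_\QQ)_{hG}=\Omega^\infty(g\otimes\QQ/\ZZ)\to\Omega^\infty(K_p\otimes\QQ/\ZZ).
\]
This is a class in $\widetilde K^0(B,\QQ_p/\ZZ_p)$ whose Bockstein is $\tau$. Suppose that a field $A$ comes from a map $X\to Y$, that is, from a class $d\in K^0(X)$ of rank $m$. By \eqref{eq:log}, $\hat\tau_p(A)$ is the image of
\[
\ell(d/m)=\Big(1-\frac{\psi^p}{p}\Big)\log\frac dm .
\]
For $A=O_E$ this is $\Log_p(E)$, by Proposition~\ref{prop:model}.

\begin{proof}[Proof of Theorem~\ref{thm:OE}]
The transformations $\chi$ form the group $\varprojlim_\alpha\widetilde K^0(B_\alpha,\QQ_p/\ZZ_p)$, where $B_\alpha$ runs over the finite connected subcomplexes of $B$. Since $B$ is rationally trivial, the inverse system $\widetilde K^*(B_\alpha,\QQ_p)$ is pro-zero. So the Bockstein is an isomorphism of pro-groups, and it identifies the group of transformations with $K^1(B,\ZZ_p)$.

For fixed $E$, evaluation at $O_E$ is therefore a homomorphism
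\[
K^1(B,\ZZ_p)\to K^0(X,\QQ_p/\ZZ_p).
\]
It factors through the image in some $K^1(B_\alpha,\ZZ_p)$, which is finite. In particular it is continuous for the discrete topology on the target.

The operation $\lambda_N$ is a self-map of $SU_p^\wedge$. It induces a self-map of the fiber of the rationalization map, and it induces $\psi^N$ on loop spaces. Hence $\tau_N$ corresponds to a class $\hat\tau_{p,N}$ whose value on $O_E$ is the image of $\psi^N\Log_p(E)$. Let $z$ be a product of a positive even number of classes $\tau_{N'}$. Then $\tau_Nz$ corresponds, up to sign, to $\hat\tau_{p,N}z$. This class vanishes on $O_E$, because $O_E$ has trivial twist.

By Theorem~\ref{thm:main}, every element of $K^1(B,\ZZ_p)$ is the sum of an integral $\int\tau_N\,d\mu(N)$ and a limit of linear combinations of products $\tau_Nz$. The theorem follows by continuity.
\end{proof}

The next proof uses that the logarithm detects integrality. This idea goes back to the Artin--Hasse logarithm of tom Dieck \cite{tD}.

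\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The conditions are clearly necessary. For the converse, let $p\mid m$. The differentials of an Atiyah--Hirzebruch spectral sequence take torsion values, so the spectral sequences for $K^*(X)$ and for $g^*(X)$ collapse after localization at $p$. Thus $K^0(X)$, the quotients of its skeletal filtration and the group $[X,BG]$ have no $m$-torsion.

The twists of $A$ and $A'$ are killed by a power of $m$, since $\widetilde H^*(B,\ZZ[1/m])=0$. Hence they vanish. So $A$ and $A'$ come from classes $d,d'\in K^0(X)$ of rank $m$. It suffices to show that
\[
u=d/d'\in1+\widetilde K^0(X)[1/m]
\]
lies in $K^0(X)$, for then $d$ and $d'$ are in the same orbit of $[X,G]$.

We have $c_1(u)=(c_1(d)-c_1(d'))/m$. This class is integral, because $c(A)=c(A')$. Multiplying $d'$ by a line bundle, we may assume that $c_1(u)=0$. This changes neither $A'$ nor $\ell(u)$, since $\ell$ vanishes on line bundles.

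Fix $p\mid m$, and let $K_4\subset K^0(X,\ZZ_p)$ be the ideal of classes of filtration at least four. Then $u\in1+K_4[1/p]$. The homomorphism $\ell:1+K_4\to K_4$ preserves the filtration. On the quotient in degree $2j$ it is multiplication by $1-p^{j-1}$, which is a $p$-adic unit for $j\geq2$. So it is bijective. For the same reason $\ell:1+K_4[1/p]\to K_4[1/p]$ is bijective.

The equality $\hat\tau_p(A)=\hat\tau_p(A')$ says that $\ell(u)\in K^0(X,\ZZ_p)$. Since $K^0(X,\ZZ_p)/K_4$ is torsion free, it follows that $\ell(u)\in K_4$. Hence $u\in1+K_4$. This holds for all primes $p\mid m$, so $u\in K^0(X)$.
\end{proof}

\begin{remark}\label{rem:torsion}
No characteristic class with values in a cohomology theory separates fields over all finite complexes. On suspensions such a class is a group homomorphism from $\OO_{m+1}(SX)=[X,\Aut(O_{m+1})]$ to an abelian group, whereas $[X,\Aut(O_{m+1})]$ can be noncommutative \cite{IS}.
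\end{remark}

\begin{remark}\label{rem:spheres}
Ordinary cohomology does not even separate fields over spheres. Let $p\mid m$, and let $P=S^{2j}\cup_pe^{2j+1}$ be a Moore space with $j$ large. Adams \cite{Adams} constructed a map $S^rP\to P$, with $r>0$ even, which is a suspension and induces an isomorphism in K-theory. By \cite[Thm.~7.1]{D12} there is a nontrivial field over $P$, and it remains nontrivial over $S^rP$. Since $\pi_{2j+r+1}(B)=0$, its restriction to the bottom sphere $S^{2j+r}$ is nontrivial as well. This field is pulled back from a complex of smaller dimension, so all its characteristic classes in reduced ordinary cohomology vanish. By Theorem~\ref{thm:complete}, it is detected by one of the classes $\hat\tau_{p}$.
\end{remark}

\end{document}
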